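\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\n}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Partial data for the convection-diffusion equation]{A short proof of
partial data uniqueness for the convection-diffusion equation on conformally
transversally anisotropic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

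\begin{document}

\begin{abstract}
A theorem of Liu and Purohit states that partial boundary measurements on a
conformally transversally anisotropic manifold determine the time-dependent
coefficients of a convection-diffusion equation up to a gauge. We give a short
proof that uses neither Carleman estimates nor Gaussian beams. It rests on an
energy inequality, solutions with a real phase, and the Weierstrass
approximation theorem. The proof needs no hypothesis on ray transforms and no
measurements at the initial or final time, and the Dirichlet data may be
supported near one face of the boundary. We also make two necessary corrections
to the description of the gauge.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{sec:intro}

Throughout, $(M,g)$ is a compact oriented smooth Riemannian manifold with
boundary, and $n=\dim M\ge3$. We fix $T>0$ and put
$Q=(0,T)\times M^{\mathrm{int}}$ and $\Sigma=(0,T)\times\p M$. The differential
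$d$ and its adjoint $d^*$ act in the space variables, and $\n{\cdot,\cdot}_g$ is
complex bilinear. A complex one-form $A=A_j(t,x)\,dx^j$, the \emph{convection
term}, and a complex function $q(t,x)$, the \emph{density coefficient}, define
the operator
\[
\mathcal L_{c,g,A,q}u
=c^{-1}\p_tu-\Delta_gu-\n{A,du}_g+d^*(Au)-\n{A,A}_gu+qu .
\]
Here $c$ is the conformal factor in the following definition.

\begin{defn}
We call $(M,g)$ \emph{conformally transversally anisotropic} (CTA) if $M$ is a
smooth compact domain in $\R\times M_0^{\mathrm{int}}$ and $g=c(e\oplus g_0)$,
where $e$ is the Euclidean metric of $\R$, the function $c>0$ is smooth, and the
\emph{transversal manifold} $(M_0,g_0)$ is compact and connected with nonempty
smooth boundary.
\end{defn}

We write $x=(x_1,x')\in\R\times M_0$ and let $\nu$ be the outer unit normal of
$(M,g)$. The two faces of the boundary are
$\p M_\pm=\{x\in\p M:\pm\p_\nu x_1\ge0\}$. Fix open neighborhoods $U'$ of
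$\p M_+$ and $V'$ of $\p M_-$ in $\p M$, and put $U=(0,T)\times U'$ and
$V=(0,T)\times V'$. If $f_1$ and $f_2$ are the initial and lateral traces of an
element of
\[
\cW=L^2(0,T;H^1(M))\cap H^1(0,T;H^{-1}(M)),
\]
we denote by $u\in\cW$ the solution of
\[
\mathcal L_{c,g,A,q}u=0\ \text{ in }Q,\qquad u|_{t=0}=f_1,\qquad u|_\Sigma=f_2 .
\]
The partial input-output operator is
\[
\Lambda_{A,q}(f_1,f_2)=\big(u|_{t=T},\ (\p_\nu+2\n{A,\nu}_g)u|_V\big).
\]
The substitution $u\mapsto e^\Psi u$ turns the equation with coefficients
$(A^{(1)},q_1)$ into the one with coefficients
\begin{equation}
\label{eq:gauge}
A^{(2)}=A^{(1)}-d\Psi,\qquad q_2=q_1-c^{-1}\p_t\Psi ,
\end{equation}
and it does not affect the measurements if $\Psi$ and $d\Psi$ vanish on $\p Q$.

The main result of Liu and Purohit \cite[Theorem 1.2]{LP} says that a change of
gauge is the only obstruction to uniqueness. They assume that the attenuated
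geodesic ray transform of $(M_0,g_0)$, acting on functions and one-forms, has
only its natural kernel for all small attenuations. We prove their theorem in the
following form, which omits that assumption and uses less data.

\begin{thm}
\label{thm:main}
Let $(M,g)$ be a CTA manifold of dimension $n\ge3$ whose boundary is connected.
Let $A^{(1)},A^{(2)}\in W^{1,\infty}(Q)$ agree on $\Sigma$, and let
$q_1,q_2\in L^\infty(Q)$. Suppose that
$\Lambda_{A^{(1)},q_1}=\Lambda_{A^{(2)},q_2}$, or only that the second components
of $\Lambda_{A^{(1)},q_1}(0,f)$ and $\Lambda_{A^{(2)},q_2}(0,f)$ coincide for
every Lipschitz function $f$ with compact support in $U$.
\begin{enumerate}
\item[(i)] There is $\Psi\in W^{1,\infty}(Q)$, with $d\Psi\in W^{1,\infty}(Q)$
and $\Psi|_\Sigma=0$, such that \eqref{eq:gauge} holds.
\item[(ii)] Assume also, as in \cite{LP}, that $q_1,q_2\in C(\overline Q)$ and
that $(A^{(1)},q_1)=(A^{(2)},q_2)$ on $\p Q$. Then $\Psi\in C^1(\overline Q)$,
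both $\Psi$ and its first derivatives vanish on $\p Q$, and all its second
derivatives other than $\p_t^2\Psi$ are bounded. Moreover,
$\Psi\in W_0^{2,\infty}(Q)$ if and only if $\p_t(q_1-q_2)\in L^\infty(Q)$.
\end{enumerate}
\end{thm}

Here $W_0^{2,\infty}(Q)$ consists of the functions in $W^{2,\infty}(Q)$ that
vanish on $\p Q$ together with their first derivatives.

\begin{rem}
The conclusion printed in \cite{LP} has $\p_t\Psi$ in place of $c^{-1}\p_t\Psi$,
and asserts that $\Psi\in W_0^{2,\infty}(Q)$ in all cases. Both points have to be
amended as above. To see this, take $\Psi=\eta(t)\theta(x)$ with nonzero
$\eta\in C_0^1(0,T)$ and $\theta\in C_0^\infty(M^{\mathrm{int}})$. The pairs
$(0,0)$ and $(-d\Psi,-c^{-1}\p_t\Psi)$ satisfy the hypotheses of \cite{LP} on the
coefficients and have the same input-output operator. No other function vanishing
on $\Sigma$ has the differential $d\Psi$. Hence the factor $c^{-1}$ cannot be
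dropped if $(c-1)\theta\not\equiv0$, and there is no gauge function in
$W_0^{2,\infty}(Q)$ if $\eta'$ is not Lipschitz.
\end{rem}

\subsection{Previous literature}

In Euclidean domains, the recovery of a time-dependent density coefficient goes
back to Isakov \cite{Isakov}. Choulli and Kian \cite{ChK} treated partial lateral
data, and convection terms were included in \cite{CaK,SaV,SeV}. The last four
papers use Carleman estimates with linear weights. Feizmohammadi \cite{F}
constructed exponential solutions with nonlinear phases by energy methods. Buisson
\cite{Buisson} extended this construction to convection terms and combined it with
a new Carleman estimate to obtain a Euclidean partial data result. These two works
are the closest to ours in method.

On manifolds, Mishra, Purohit, and Vashisth \cite{MPV} recovered both coefficients
when $M_0$ is simple. Liu and Purohit \cite{LP} replaced simplicity by the ray
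transform hypothesis, using Gaussian beams as in \cite{DKLS}. They mention the
restriction of the Dirichlet data to a part of $\Sigma$ as an open problem, and
Theorem \ref{thm:main} settles it for the set $U$. For $A=0$, such a restriction
was obtained by Zheng, Duan, and Jing \cite{ZDJ} under a ray transform hypothesis,
and by Zheng \cite{Zheng} for simple $M_0$. The results of
\cite{LP,MPV,Zheng,ZDJ} all use Carleman estimates and data at $t=0$ and $t=T$.

\subsection{Main ideas of the proof}

The solutions in \cite{LP} grow in $x_1$ and oscillate in $x'$. This leads to
Gaussian beams, to $\overline\p$-equations for the amplitudes, and to the
attenuated ray transform. We keep the phase real and tilt it instead. Our
solutions behave like $e^{\pm(s^2t+s\psi)}$ as $s\to\infty$, where
\begin{equation}
\label{eq:phase}
\psi(x)=\frac{x_1+\kappa\rho(x')}{\sqrt{1+\kappa^2}},
\end{equation}
$\kappa$ is small, and $\rho$ is the distance from a point outside $M_0$. Three
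observations make this work.

First, the remainder is controlled by the usual energy inequality with an
exponential weight, as in Davies' method for heat kernel bounds \cite{Davies} and
in \cite{Buisson,F}. This requires only that $\psi$ be $1$-Lipschitz. We place the
amplitudes away from the cut locus, which is a null set, so conjugate points and
trapped geodesics play no role.

Second, subtracting one reflected term makes a solution vanish on the inaccessible
part of the boundary. This is a classical boundary layer correction, and a similar
term is used for elliptic partial data problems in \cite{KSU}. No unknown boundary
terms are left to estimate.

Third, the data give integrals along the lines $\rho-\kappa x_1=\mathrm{const}$.
Differentiating them at $\kappa=0$ determines all moments in $x_1$. This is a
version of the classical moment argument for the Radon transform; see
\cite{Natterer}. Salo \cite[Theorem 1.3]{Salo} used lines of all slopes on such
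flat surfaces to invert the ray transform on product manifolds.

Section \ref{sec:energy} contains the energy estimate, Section \ref{sec:GO} the
construction of solutions, and Section \ref{sec:proof} the proof of Theorem
\ref{thm:main}. Beyond basic analysis, we quote only the variational solvability
of parabolic equations and standard properties of the cut locus.

\section{Energy Estimates}
\label{sec:energy}

We first absorb the conformal factor into the measure. From now on, the gradient
$\nabla$, the bilinear dot product, lengths, and the identification of one-forms
with vector fields refer to $e\oplus g_0$. Let $d\mu=c^{-1}dV_g$, let $\dv$ be the
divergence with respect to $\mu$, and put $\Delta=\dv\nabla$. Then $c\,d^*=-\dv$,
so that $c\,\mathcal L_{c,g,A,q}=P_{A,cq}$, where
\[
P_{A,q}u=\p_tu-\Delta u-A\cdot\nabla u-\dv(Au)-(A\cdot A)u+qu .
\]
For bounded $A$ and $q$, this operator maps $\cW$ to $L^2(0,T;H^{-1}(M))$ by
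\[
\n{P_{A,q}u,w}=\n{\p_tu,w}+E_{A,q}(u,w),\qquad w\in L^2(0,T;H_0^1(M)),
\]
where $\n{\cdot,\cdot}$ is the bilinear duality given by $d\mu\,dt$ and
\[
E_{A,q}(u,w)=\int_Q\big[(\nabla u+Au)\cdot(\nabla w-Aw)+quw\big]\,d\mu\,dt .
\]
The transpose $P^{\mathrm t}_{A,q}$ is $P_{-A,q}$ with $\p_t$ replaced by $-\p_t$.
If $\phi$ is Lipschitz on $\overline Q$, then multiplication by $e^\phi$ preserves
$\cW$, and the product rule gives
\begin{equation}
\label{eq:conj}
e^{-\phi}P_{A,q}\,e^{\phi}=P_{A+\nabla\phi,\,q+\p_t\phi}.
\end{equation}

Let $\cW_0$ and $\cW_T$ consist of the elements of $\cW$ that vanish on $\Sigma$
and at $t=0$ or $t=T$, respectively. We use two standard facts
\cite[Chapter 3]{LM}. For bounded $A$ and $q$, the map
$P_{A,q}:\cW_0\to L^2(0,T;H^{-1}(M))$ is bijective. If $z,r\in\cW$ vanish on
$\Sigma$, then they belong to $C([0,T];L^2(M))$ and
\begin{equation}
\label{eq:parts}
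\n{\p_tz,r}+\n{\p_tr,z}=\int_Mzr\,d\mu\,\Big|_{t=0}^{t=T}.
\end{equation}

Below, $\|\cdot\|$ is the norm of $L^2(Q,d\mu\,dt)$, and constants $C$ do not
depend on the large parameter $s$.

\begin{lem}
\label{lem:energy}
Let $A$ and $q$ be bounded, let $\psi:M\to\R$ be Lipschitz with
$|\nabla\psi|\le1$ almost everywhere, and put $\varphi=s^2t+s\psi$. If $s$ is
large, then for every function $F_0$ and vector field $F_1$ in $L^2(Q)$ there is
$r\in\cW_0$ such that $e^{-\varphi}P_{A,q}(e^\varphi r)=F_0+\dv F_1$ and
\[
s^{1/2}\|r\|+\|\nabla r\|\le C\big(s^{-1/2}\|F_0\|+\|F_1\|\big).
\]
\end{lem}

\begin{proof}
The solution exists by \eqref{eq:conj} and the bijectivity just recalled. Put
$\alpha=\|A\|_{L^\infty}$, $\lambda=\alpha+1$, and $z=e^{\lambda\psi}r$. By
\eqref{eq:conj},
\begin{equation}
\label{eq:z}
P_{B,q+s^2}z=e^{\lambda\psi}(F_0+\dv F_1),\qquad B=A+(s-\lambda)\nabla\psi .
\end{equation}
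For $s\ge\lambda$ we have $|B|\le s-1$ and $|\Im B|\le\alpha$. Since
$z\nabla\bar z-\bar z\nabla z$ is purely imaginary,
\begin{align*}
\Re\big[(\nabla z+Bz)\cdot(\nabla\bar z-B\bar z)\big]
&\ge|\nabla z|^2-2\alpha|z||\nabla z|-(s-1)^2|z|^2\\
&\ge\tfrac12|\nabla z|^2-\big(2\alpha^2+(s-1)^2\big)|z|^2 .
\end{align*}
Pair \eqref{eq:z} with $\bar z$ and take real parts. We have
$\Re\n{\p_tz,\bar z}\ge0$ by \eqref{eq:parts}, and
$s^2-(s-1)^2-2\alpha^2-\|q\|_{L^\infty}\ge s$ for large $s$. Therefore
\[
s\|z\|^2+\tfrac12\|\nabla z\|^2
\le C\|F_0\|\|z\|+C\|F_1\|\big(\|z\|+\|\nabla z\|\big).
\]
This gives the required estimate for $z$, and hence for $r=e^{-\lambda\psi}z$,
because $\lambda$ does not depend on $s$.
\end{proof}

\section{Construction of Geometric Optics Solutions}
\label{sec:GO}

\subsection{Solutions vanishing on a part of the boundary}

Let $A\in W^{1,\infty}(Q)$, $q\in L^\infty(Q)$, and $P=P_{A,q}$. If $a$ is
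Lipschitz and $\psi=\psi(x)$ is real and smooth near the support of $a$, then
\eqref{eq:conj} gives
\begin{equation}
\label{eq:WKB}
e^{-s^2t-s\psi}P(e^{s^2t+s\psi}a)=s^2(1-|\nabla\psi|^2)a-s\cT_\psi a+Pa ,
\end{equation}
where
\[
\cT_\psi a=2\nabla\psi\cdot\nabla a+(\Delta\psi+2A\cdot\nabla\psi)a .
\]
For an open set $\Gamma\subset\p M$, let $\Lip_\Gamma$ be the space of Lipschitz
functions on $\overline Q$ that vanish near $t=0$ and $t=T$ and whose lateral
trace has compact support in $(0,T)\times\Gamma$.

\begin{prop}
\label{prop:GO}
Let $\psi$ and $\varphi$ be as in Lemma \ref{lem:energy}. Suppose that $\psi$ is
smooth with $|\nabla\psi|=1$ near a compact set $K\subset M$, and that
$\p_\nu\psi<0$ on $Z=(K\cap\p M)\setminus\Gamma$. Let $a$ be a Lipschitz function
on $\overline Q$, compactly supported in $(0,T)\times K$, with $\cT_\psi a=0$.
Then for large $s$ the equation $Pu=0$ has a solution
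\[
u=e^\varphi(a+r_s)\in\Lip_\Gamma+\cW_0,\qquad
\|r_s\|+s^{-1}\|\nabla r_s\|\le Cs^{-1/2}.
\]
\end{prop}

\begin{proof}
Let $b$ be the distance to $\p M$, and put $\sigma=\nabla\psi\cdot\nabla b$. Then
$\sigma>0$ on the compact set $Z$. Choose $\theta\in C^\infty(M)$ equal to $1$
near $Z$ and supported in a relatively open set where $\psi$ and $b$ are smooth,
$|\nabla\psi|=|\nabla b|=1$, and $\sigma\ge\varepsilon$ for some $\varepsilon>0$.
On that set define the reflected phase $\psi^*=\psi-2\sigma b$. The vector
$\nabla\psi-2\sigma\nabla b$ is a mirror image of $\nabla\psi$ and has length one.
Thus
\begin{equation}
\label{eq:eik}
\big|1-|\nabla\psi^*|^2\big|\le Cb\quad\text{on }\supp\theta .
\end{equation}
With $a^*=\theta a$ and $h=e^{-2s\sigma b}$, set
\[
u_0=e^{s^2t+s\psi}a-e^{s^2t+s\psi^*}a^*=e^\varphi(a-ha^*).
\]
The lateral trace of $u_0$ is $e^\varphi(1-\theta)a$, so $u_0\in\Lip_\Gamma$.
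Applying \eqref{eq:WKB} to both terms, we get
\[
e^{-\varphi}Pu_0
=Pa-h\big[s^2(1-|\nabla\psi^*|^2)a^*-s\cT_{\psi^*}a^*+Pa^*\big].
\]
Second derivatives of the amplitudes enter only through
\[
-\Delta a+h\Delta a^*=\dv F_1-\nabla h\cdot\nabla a^*,\qquad
F_1=h\nabla a^*-\nabla a .
\]
On $\supp\theta$ we have $sh+|\nabla h|+s^2bh\le Cse^{-\varepsilon sb}$. Together
with \eqref{eq:eik}, this yields
\[
e^{-\varphi}Pu_0=F_0+\dv F_1,\qquad
|F_0|\le C(1+se^{-\varepsilon sb}),\quad |F_1|\le C .
\]
Integration in the normal variable shows that
$\|e^{-\varepsilon sb}\|\le Cs^{-1/2}$. Hence $\|F_0\|\le Cs^{1/2}$, and the
function $r$ of Lemma \ref{lem:energy} satisfies $s^{1/2}\|r\|+\|\nabla r\|\le C$.
For the same reason, $\|ha^*\|+s^{-1}\|\nabla(ha^*)\|\le Cs^{-1/2}$. We take
$u=u_0-e^\varphi r$, that is, $r_s=-ha^*-r$.
\end{proof}

\subsection{Construction of the phase and the amplitudes}
\label{subsec:amplitudes}

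Embed $(M_0,g_0)$ in a closed connected manifold $(N,g_0)$ of the same dimension.
For $p\in N$, let $\rho_p$ be the distance from $p$, and let $N_p$ be the
complement of $p$ and its cut locus. We recall the following facts; see
\cite[Chapter 13]{doCarmo} and \cite[Chapter 10]{Lee}. The set $N_p$ is open and
has full measure, and $x'\in N_p$ if and only if $p\in N_{x'}$. The map
$(\rho,\omega)\mapsto\exp_p(\rho\omega)$ is a diffeomorphism onto $N_p$ from an
open set of the form
\[
D=\{(\rho,\omega):\omega\in S_pN,\ 0<\rho<\ell(\omega)\},
\]
where $S_pN$ is the unit sphere of $T_pN$. In these polar coordinates
$\rho_p=\rho$ and $\nabla\rho_p=\p_\rho$.

Fix $p\in N\setminus M_0$, identify $N_p$ with $D$, and define $\psi$ by
\eqref{eq:phase} with $\rho=\rho_p$. This function is Lipschitz. On $\R\times D$
it is smooth, and its gradient is the unit vector field
\[
\nabla\psi=(1+\kappa^2)^{-1/2}X,\qquad X=\p_{x_1}+\kappa\p_\rho .
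\]
Write $d\mu=J\,dx_1\,d\rho\,d\omega$. Since $\dv X=J^{-1}XJ$, the equation
$\cT_\psi a=0$ is the ordinary differential equation
\begin{equation}
\label{eq:transport}
\big(X+A(X)\big)(J^{1/2}a)=0 .
\end{equation}

Choose $R$ such that $|x_1|<R$ on $M$. For an open set $G\Subset(0,T)\times D$,
choose $\kappa_0(G)>0$ so small that the following two conditions hold for
$|\kappa|<\kappa_0(G)$.
\begin{enumerate}
\item[(a)] The points $(\tau+\kappa y,\omega)$ with $(t,\tau,\omega)\in G$ and
$|y|\le R$ lie in a fixed compact set $D'\subset D$.
\item[(b)] At points of $K=M\cap(\R\times D')$, we have $\p_\nu\psi<0$ on
$\p M\setminus U'$ and $\p_\nu\psi>0$ on $\p M\setminus V'$.
\end{enumerate}
Condition (b) can be met because $\p_\nu x_1$ has these strict signs on the two
compact sets $\p M\setminus U'$ and $\p M\setminus V'$.

Now let $A^{(j)}\in W^{1,\infty}(Q)$, $q_j\in L^\infty(Q)$, and
$P_j=P_{A^{(j)},cq_j}$ for $j=1,2$. Extend the $A^{(j)}$ to Lipschitz one-forms on
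$[0,T]\times[-R,R]\times N$. For $(t,\tau,\omega)\in G$ and $|x_1|\le R$, define
\[
\Phi_j(t,x_1,\tau+\kappa x_1,\omega)
=\int_{-R}^{x_1}A^{(j)}(X)(t,y,\tau+\kappa y,\omega)\,dy .
\]
For $\chi\in C_0^\infty(G)$, put
$\chi_\kappa(t,x_1,\rho,\omega)=\chi(t,\rho-\kappa x_1,\omega)$. The functions
$\Phi_j$ are Lipschitz, $X\Phi_j=A^{(j)}(X)$, and $X\chi_\kappa=0$.

\begin{prop}
\label{prop:products}
Let $\chi\in C_0^\infty(G)$ and $|\kappa|<\kappa_0(G)$. For large $s$ there are
$u\in\Lip_{U'}+\cW_0$ and $w\in\Lip_{V'}+\cW_T$ with $P_2u=0$ and
$P_1^{\mathrm t}w=0$ such that, in $L^1(Q)$ as $s\to\infty$,
\[
uw\to J^{-1}\chi_\kappa e^{\Phi_1-\Phi_2},\qquad
\frac{w\nabla u-u\nabla w}{2s}\to
J^{-1}\chi_\kappa e^{\Phi_1-\Phi_2}\,\nabla\psi .
\]
\end{prop}

\begin{proof}
Take $\chi'\in C_0^\infty(G)$ equal to $1$ on $\supp\chi$, and set
\[
a=J^{-1/2}\chi_\kappa e^{-\Phi_2},\qquad a'=J^{-1/2}\chi'_\kappa e^{\Phi_1}.
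\]
By (a), these functions, extended by zero, are Lipschitz on $\overline Q$ and
compactly supported in $(0,T)\times K$. They solve \eqref{eq:transport} with
$A^{(2)}$ and $-A^{(1)}$ in place of $A$, respectively. By (b), Proposition
\ref{prop:GO} with $\Gamma=U'$ gives $u=e^\varphi(a+r_s)$.

After the substitution $t\mapsto T-t$, the same proposition applies to
$P_1^{\mathrm t}$ with phase $-\psi$, amplitude $a'$, and $\Gamma=V'$. Undoing the
substitution and dividing by $e^{s^2T}$, we get $w=e^{-\varphi}(a'+r_s')$. Thus
$uw=(a+r_s)(a'+r_s')$ and
\[
w\nabla u-u\nabla w
=2s\,uw\,\nabla\psi+(a'+r_s')\nabla(a+r_s)-(a+r_s)\nabla(a'+r_s').
\]
Both limits follow from the remainder bounds and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Write $A=A^{(1)}-A^{(2)}$ and $E_j=E_{A^{(j)},cq_j}$. Since $A$ vanishes on
$\Sigma$, its extension by zero to $[0,T]\times[-R,R]\times N$ is Lipschitz. We
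choose the extensions of the $A^{(j)}$ so that this is their difference.

\subsection{Recovery of the convection term}

As usual, the normal derivative of a solution $u\in\cW$ of $P_ju=0$ is defined by
Green's formula: for Lipschitz $w$ vanishing near $t=0$ and $t=T$,
\begin{equation}
\label{eq:neumann}
\int_\Sigma\big(\p_\nu u+\n{A^{(j)},\nu}_gu\big)w\,dS_g\,dt
=-\int_Qu\,\p_tw\,d\mu\,dt+E_j(u,w).
\end{equation}
The right-hand side is continuous in $w$ for the $H^1(Q)$ norm and depends only on
$w|_\Sigma$. The measured quantity contains one more copy of
$\n{A^{(j)},\nu}_gu$, which for given Dirichlet data is the same for $j=1,2$.

\begin{lem}
\label{lem:identity}
If $u\in\Lip_{U'}+\cW_0$ and $w\in\Lip_{V'}+\cW_T$ satisfy $P_2u=0$ and
$P_1^{\mathrm t}w=0$, then
\begin{equation}
\label{eq:identity}
\int_Q\big[A\cdot(w\nabla u-u\nabla w)+m\,uw\big]\,d\mu\,dt=0,
\end{equation}
where $m=A^{(1)}\cdot A^{(1)}-A^{(2)}\cdot A^{(2)}+c(q_2-q_1)$.
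\end{lem}

\begin{proof}
Let $z\in\cW_0$ solve $P_1(u+z)=0$. We claim that
\[
-\n{\p_tw,z}+E_1(u+z,w)-E_2(u,w)=0 .
\]
For the summand of $w$ in $\Lip_{V'}$, this is the equality of the Neumann data of
$u+z$ and $u$ on $V$, by \eqref{eq:neumann}. For the summand in $\cW_T$, it
follows from the equations for $u+z$ and $u$ and from \eqref{eq:parts}. On the
other hand, pairing $P_1^{\mathrm t}w=0$ with $z$ gives
$-\n{\p_tw,z}+E_1(z,w)=0$. Hence $E_2(u,w)-E_1(u,w)=0$, which is
\eqref{eq:identity}.
\end{proof}

The next lemma takes the place of the ray transform hypothesis. We keep the
notation of Subsection \ref{subsec:amplitudes}. Integrals over
$\Omega=(0,T)\times(-R,R)\times D$ are taken with respect to
$dt\,dx_1\,d\rho\,d\omega$.

\begin{lem}
\label{lem:moments}
Let $F\in L^\infty(\Omega)$ vanish for $x'\notin M_0$. Suppose that for each
$\chi\in C_0^\infty((0,T)\times D)$ we have $\int_\Omega F\chi_\kappa=0$ for all
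sufficiently small $\kappa\ne0$. Then $F=0$ almost everywhere.
\end{lem}

\begin{proof}
The integral is a smooth function of $\kappa$. Its $k$-th derivative at $\kappa=0$
vanishes, which means that
\[
\p_\rho^kF_k=0\ \text{ in }\mathcal D'((0,T)\times D),\qquad
F_k=\int_{-R}^Rx_1^kF\,dx_1,\quad k=0,1,2,\dots
\]
The sections of $D$ with $\omega$ fixed are intervals starting at $\rho=0$, and
$F_k=0$ for $\rho<\operatorname{dist}(p,M_0)$. Integrating $k$ times in $\rho$, we
get $F_k=0$. Thus, for almost every $(t,\rho,\omega)$, the function
$F(t,\cdot,\rho,\omega)$ is orthogonal to all polynomials on $(-R,R)$. It vanishes
by the Weierstrass theorem.
\end{proof}

\emph{Step 1: The line integrals of $A$ vanish.}
Insert the solutions of Proposition \ref{prop:products} into \eqref{eq:identity},
divide by $2s$, and let $s\to\infty$. Since $A=0$ outside $M$, we obtain
\[
\int_\Omega\chi_\kappa\,A(X)\,e^{\Phi_1-\Phi_2}=0 .
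\]
Here $A(X)e^{\Phi_1-\Phi_2}=Xe^{\Phi_1-\Phi_2}$. Substituting
$\rho=\tau+\kappa x_1$ and integrating in $x_1$, we get
\[
\int_G\chi\,(e^{I_\kappa}-1)\,dt\,d\tau\,d\omega=0,\qquad
I_\kappa(t,\tau,\omega)=\int_{-R}^RA(X)(t,y,\tau+\kappa y,\omega)\,dy .
\]
As $\chi$ is arbitrary, $I_\kappa$ takes values in $2\pi i\mathbb Z$ on $G$ for
$|\kappa|<\kappa_0(G)$. In particular, this holds for $I_0$ on all of
$(0,T)\times D$. Since $I_0$ is continuous and vanishes for small $\tau$, we have
$I_0=0$. By continuity in $\kappa$, it follows that $I_\kappa=0$ on $G$. Hence
\begin{equation}
\label{eq:linear}
\int_\Omega A(X)\chi_\kappa=0,\qquad
\chi\in C_0^\infty(G),\quad|\kappa|<\kappa_0(G).
\end{equation}

\emph{Step 2: The gauge function.}
As in \cite{FIKO,LP}, define
\[
\Psi(t,x_1,x')=\int_{-R}^{x_1}A(\p_{x_1})(t,y,x')\,dy .
\]
This function is Lipschitz and does not depend on $p$. It vanishes for
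$x'\notin M_0$ and for $x_1=-R$. It also vanishes for $x_1=R$, since $I_0=0$ and
$N_p$ is dense. The bounded one-form $B=A-d\Psi$ satisfies $B(\p_{x_1})=0$, so
\[
A(X)=X\Psi+\kappa B(\p_\rho).
\]
Integration by parts gives $\int_\Omega(X\Psi)\chi_\kappa=0$. By
\eqref{eq:linear}, Lemma \ref{lem:moments} applies to $F=B(\p_\rho)$. Therefore
$B(\nabla\rho_p)=0$ almost everywhere, for each $p\in N\setminus M_0$.

Let $(p_i)$ be a dense sequence in $N\setminus M_0$. For almost every
$(t,x_1,x')$, we have $x'\in N_{p_i}$ and $B(\nabla\rho_{p_i})=0$ for all $i$. The
vector $-\nabla\rho_{p_i}(x')$ is the angular coordinate of $p_i$ in polar
coordinates centered at $x'$. Since the $p_i$ are dense in the nonempty open set
$N_{x'}\setminus M_0$, these vectors are dense in a nonempty open subset of
$S_{x'}N$, and so they span $T_{x'}N$. We conclude that $B=0$, that is,
\[
d\Psi=A^{(1)}-A^{(2)} .
\]
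In particular, $d\Psi$ is Lipschitz and vanishes on $\Sigma$. As $\p M$ is
connected, $\Psi(t,\cdot)$ is constant on $\p M$. A point of $M$ where $x_1$ is
minimal lies on $\p M$, and $\Psi$ vanishes there by its definition. Hence
$\Psi|_\Sigma=0$.

\subsection{Recovery of the density coefficient}

Put $q_3=q_2+c^{-1}\p_t\Psi\in L^\infty(Q)$. By \eqref{eq:conj},
$e^{-\Psi}P_2e^\Psi=P_{A^{(1)},cq_3}$. The right-hand side of \eqref{eq:neumann}
is unchanged when
\[
(u,w,A^{(2)},q_2)\quad\text{is replaced by}\quad
(e^{-\Psi}u,\,e^\Psi w,\,A^{(1)},\,q_3).
\]
This replacement preserves zero initial values, and it preserves lateral traces
because $\Psi|_\Sigma=0$. The hypothesis of Theorem \ref{thm:main} on the Neumann
data therefore holds for the pairs $(A^{(1)},q_1)$ and $(A^{(1)},q_3)$.

Apply Lemma \ref{lem:identity} and Proposition \ref{prop:products} to these pairs.
Now $\Phi_1=\Phi_2$, and the first order term in \eqref{eq:identity} is absent.
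Letting $s\to\infty$, we obtain
\[
\int_\Omega c(q_3-q_1)\chi_\kappa=0,\qquad
\chi\in C_0^\infty(G),\quad|\kappa|<\kappa_0(G),
\]
where $c(q_3-q_1)$ is extended by zero outside $Q$. Lemma \ref{lem:moments} gives
$q_3=q_1$, which proves (i).

Under the hypotheses of (ii), the derivatives $d\Psi=A$ and
$\p_t\Psi=c(q_1-q_2)$ are continuous on $\overline Q$ and vanish on $\p Q$. Thus
$\Psi\in C^1(\overline Q)$. The functions $\Psi(0,\cdot)$ and $\Psi(T,\cdot)$
vanish by the definition of $\Psi$, since $A=0$ at these times. As $d\Psi$ is
Lipschitz, the only second derivative that can be unbounded is
$\p_t^2\Psi=c\,\p_t(q_1-q_2)$. This proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{Buisson}
L.~Buisson.
Recovery of coefficients for a convection-diffusion equation from partial data.
Preprint, arXiv:2607.13778, 2026.

\bibitem{CaK}
P.~Caro and Y.~Kian.
Determination of convection terms and quasi-linearities appearing in diffusion
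equations. Preprint, arXiv:1812.08495, 2018.

\bibitem{ChK}
M.~Choulli and Y.~Kian.
Logarithmic stability in determining the time-dependent zero order coefficient in
a parabolic equation from a partial Dirichlet-to-Neumann map. Application to the
determination of a nonlinear term.
{\em J. Math. Pures Appl.}, 114:235--261, 2018.

\bibitem{Davies}
E.~B. Davies.
Explicit constants for Gaussian upper bounds on heat kernels.
{\em Amer. J. Math.}, 109:319--333, 1987.

\bibitem{doCarmo}
M.~P. do~Carmo.
{\em Riemannian Geometry}. Birkh\"auser, Boston, 1992.

\bibitem{DKLS}
D.~Dos Santos Ferreira, Y.~Kurylev, M.~Lassas, and M.~Salo.
The Calder\'on problem in transversally anisotropic geometries.
{\em J. Eur. Math. Soc.}, 18:2579--2626, 2016.

\bibitem{F}
A.~Feizmohammadi.
An inverse boundary value problem for isotropic nonautonomous heat flows.
{\em Math. Ann.}, 388:1569--1607, 2024.

\bibitem{FIKO}
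A.~Feizmohammadi, J.~Ilmavirta, Y.~Kian, and L.~Oksanen.
Recovery of time dependent coefficients from boundary data for hyperbolic
equations. {\em J. Spectr. Theory}, 11:1107--1143, 2021.

\bibitem{Isakov}
V.~Isakov.
Completeness of products of solutions and some inverse problems for PDE.
{\em J. Differential Equations}, 92:305--316, 1991.

\bibitem{KSU}
C.~Kenig, J.~Sj\"ostrand, and G.~Uhlmann.
The Calder\'on problem with partial data.
{\em Ann. of Math.}, 165:567--591, 2007.

\bibitem{Lee}
J.~M. Lee.
{\em Introduction to Riemannian Manifolds}. Springer, 2nd edition, 2018.

\bibitem{LM}
J.-L. Lions and E.~Magenes.
{\em Non-Homogeneous Boundary Value Problems and Applications}, volume~I.
Springer, 1972.

\bibitem{LP}
B.~Liu and A.~Purohit.
Recovery of time-dependent coefficients for the convection-diffusion equation on
conformally transversally anisotropic manifolds from partial data.
Preprint, arXiv:2608.04970, 2026.

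\bibitem{MPV}
R.~K. Mishra, A.~Purohit, and M.~Vashisth.
Inverse problem for a time-dependent convection-diffusion equation in admissible
geometries. {\em Res. Math. Sci.}, 12, article 75, 2025.

\bibitem{Natterer}
F.~Natterer.
{\em The Mathematics of Computerized Tomography}. Teubner and Wiley, 1986.

\bibitem{SaV}
S.~K. Sahoo and M.~Vashisth.
A partial data inverse problem for the convection-diffusion equation.
{\em Inverse Probl. Imaging}, 14:53--75, 2020.

\bibitem{Salo}
M.~Salo.
The Calder\'on problem and normal forms. Preprint, arXiv:1702.02136, 2017.

\bibitem{SeV}
S.~Senapati and M.~Vashisth.
Stability estimate for a partial data inverse problem for the convection-diffusion
equation. {\em Evol. Equ. Control Theory}, 11:1681--1699, 2022.

\bibitem{Zheng}
Y.~Zheng.
Inverse problem for a parabolic equation on admissible manifolds from partial
lateral boundary and final-time data. Preprint, arXiv:2612.12739, 2026.

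\bibitem{ZDJ}
Y.~Zheng, Z.~Duan, and S.~Jing.
Time-dependent potential recovery from local data on conformally transversally
anisotropic manifolds. Preprint, arXiv:2608.09161, 2026.

\end{thebibliography}
\end{document}
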